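\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{{\operatorname{op}}}
\newcommand{\htens}{\mathbin{\overline{\otimes}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\Der}{\operatorname{Der}}

\title{Resolvents and the measure continuity of derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{von Neumann algebras, derivations, measure topology, $L^2$-cohomology}
\subjclass[2020]{46L10, 46L52, 46L57}

\begin{document}

\begin{abstract}
We give a short proof of the automatic continuity theorem of Alekseev and Kyed for derivations with values in the operators affiliated with the tensor square of a finite von Neumann algebra. The Leibniz rule, applied once to a resolvent, shows that a norm continuous derivation on a $C^*$-subalgebra is already continuous for convergence in measure. All three parts of the theorem then follow by density.
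\end{abstract}

\maketitle

\section{Introduction}

Connes and Shlyakhtenko \cite{CS} carried the theory of $L^2$-Betti numbers, which originates with Atiyah \cite{At}, over to finite von Neumann algebras. Thom \cite{Th} expressed the first of these numbers for an algebra $M$ through derivations from $M$ into the algebra $\UU$ of operators affiliated with $M\htens M^\op$. He also proposed a continuous variant, which admits only those derivations that send norm convergent sequences to sequences converging in measure. The main theorem of Alekseev and Kyed \cite[Theorem 3.1]{AK} says that such derivations respect the strong operator topology and the measure topology of $M$ as well, and that it suffices to define them on a weakly dense $C^*$-subalgebra $A$.

Their proof has several stages. Kaplansky's density theorem, a doubly indexed net of cut-off functions and a three-term estimate produce the extension from $A$ to $M$, whose boundedness is then checked separately. The estimate is repeated to obtain strong continuity on bounded sets, and a second three-term decomposition, this time with projections, gives continuity in measure. Two other results cover parts of the theorem. Thom \cite[Section 4]{Th} had extended arbitrary derivations from $A$ to $M$ by means of the rank metric and the non-commutative Lusin theorem, without addressing norm continuity of the extension. Later Popa and Vaes \cite[Theorem 1]{PV}, building on Alekseev's work on free group factors \cite{Al}, proved that all continuous derivations on $M$ are inner. This stronger result implies the continuity statements on $M$, but it requires irreducible hyperfinite subfactors, free independence in ultrapowers and the distribution of sums of free Haar unitaries.

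In this note we derive the whole theorem (Theorem \ref{main}) from the identity
\[
\delta(h)=-(c\otimes c^\op)\,\delta(tc^{-1}),\qquad c=t^{-1}h+i,
\]
valid for self-adjoint $h\in A$ and $t>0$. On the right, $\delta$ is evaluated only at an element of \emph{norm} at most $t$, however large $h$ may be. If $h$ is smaller than $t$ outside a projection of small trace, then $c\otimes c^\op$ is smaller than $4$ outside a projection of small trace. Hence $\delta$ is continuous in measure on $A$ itself. There are no cut-off functions or error terms, no separate treatment of bounded sets, and no need for Kaplansky's theorem or for separability.

The ingredients are classical. Differentiating a resolvent is a standard step in the theory of unbounded derivations, see \cite{BR}, and controlling self-adjoint operators of arbitrary norm through their resolvents or Cayley transforms is familiar from the proof of Kaplansky's density theorem \cite{Ka}. The plan of first proving continuity for a second topology and then extending by density is the one Thom follows for the rank metric. Our contribution is the observation that the resolvent identity carries out this plan for the measure topology in one step; we have not found this argument in the literature.

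\section{Preliminaries}

We collect the standard facts that will be used and fix notation.

\subsection{The measure topology}\label{measure}

Let $Q$ be a von Neumann algebra with a faithful normal tracial state $\tau$, acting on $L^2(Q,\tau)$, and let $\QQ$ be its $*$-algebra of affiliated operators. The sets
\[
N(\eps,\eta)=\{a\in\QQ : \|ap\|<\eps \text{ and } \tau(1-p)<\eta \text{ for some projection } p\in Q\},
\]
with $\eps,\eta>0$, form a base at zero for the \emph{measure topology}. We use the same notation whatever the algebra $Q$ is. By \cite[Theorem 1]{Ne} and \cite[Section IX.2]{Ta}, $\QQ$ is a complete metrizable topological vector space in which $Q$ is dense, the involution is continuous, multiplication is jointly continuous, and
\begin{equation}\label{product}
N(\eps_1,\eta_1)\,N(\eps_2,\eta_2)\subset N(\eps_1\eps_2,\eta_1+\eta_2).
\end{equation}

For $a\in Q$ the spectral projection $p=1_{[0,\eps/2]}(|a|)$ satisfies $\|ap\|<\eps$ and $\tau(1-p)\leqslant 4\eps^{-2}\|a\|_2^2$. Since $\|a\|_2$ is the norm of $a$ applied to the trace vector, every net in $Q$ that converges strongly, or in norm, converges in measure. A weakly dense subalgebra of $Q$ is convex, hence strongly dense, and is therefore dense in $\QQ$ for the measure topology.

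\subsection{Derivations}\label{derivations}

From now on $M$ is a von Neumann algebra with a faithful normal tracial state $\tau$, acting on $L^2(M,\tau)$. The product trace on $M\htens M^\op$ is also written $\tau$. The algebras of operators affiliated with $M$ and with $M\htens M^\op$ are denoted by $\MM$ and $\UU$, and both carry the measure topology. As in \cite{AK}, subalgebras contain the unit of $M$.

The maps $a\mapsto a\otimes 1$ and $a\mapsto 1\otimes a^\op$ preserve the trace, the norm and the involution, and they are respectively multiplicative and anti-multiplicative. They are therefore continuous in measure and extend to continuous maps $\MM\to\UU$. A \emph{derivation} on a subalgebra $A\subset\MM$ is a linear map $\delta\colon A\to\UU$ such that
\begin{equation}\label{leibniz}
\delta(ab)=(a\otimes 1)\delta(b)+(1\otimes b^\op)\delta(a),\qquad a,b\in A.
\end{equation}
Taking $a=b=1$ shows that $\delta(1)=0$. In expressions such as \emph{norm-measure continuous}, the first word names the topology on the domain and the second the topology on $\UU$.

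\section{From norm continuity to measure continuity}

The following is \cite[Theorem 3.1]{AK}, without the standing assumption made there that $M_*$ is separable.

\begin{Thm}[Alekseev--Kyed]\label{main}\quad
\begin{enumerate}
\item[(i)] Every norm-measure continuous derivation $A\to\UU$ on a weakly dense $C^*$-subalgebra $A\subset M$ extends in exactly one way to a norm-measure continuous derivation $M\to\UU$.
\item[(ii)] Every norm-measure continuous derivation $M\to\UU$ is continuous for the strong operator topology on $M$.
\item[(iii)] Every norm-measure continuous derivation $M\to\UU$ is measure-measure continuous. It has exactly one measure-measure continuous extension to $\MM$, and this extension is a derivation.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $A\subset M$ be a weakly dense $C^*$-subalgebra, possibly $M$ itself, and let $\delta\colon A\to\UU$ be a norm-measure continuous derivation. We claim that $\delta$ is measure-measure continuous. Since $\delta$ is linear and taking real and imaginary parts is continuous in measure, it suffices to prove continuity at zero on the self-adjoint part of $A$.

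Given $\eps>0$, choose $t>0$ such that $\delta(a)\in N(\eps,\eps)$ whenever $a\in A$ and $\|a\|\leqslant t$. Let $h\in A\cap N(t,\eps)$ be self-adjoint and put $c=t^{-1}h+i$. Then $c$ is invertible in $A$ and $\|c^{-1}\|\leqslant 1$, so $\delta(tc^{-1})\in N(\eps,\eps)$. Applying \eqref{leibniz} to $cc^{-1}=1$ and multiplying on the left by $t(1\otimes c^\op)$ gives
\begin{equation}\label{key}
\delta(h)=t\,\delta(c)=-(c\otimes c^\op)\,\delta(tc^{-1}).
\end{equation}
Take a projection $p\in M$ with $\tau(1-p)<\eps$ and $\|ph\|=\|hp\|<t$. Then
\[
\|(c\otimes c^\op)(p\otimes p^\op)\|=\|cp\|\,\|pc\|<4
\quad\text{and}\quad
\tau(1-p\otimes p^\op)=1-\tau(p)^2<2\eps,
\]
so $c\otimes c^\op\in N(4,2\eps)$. By \eqref{key} and \eqref{product} we have $\delta(h)\in N(4\eps,3\eps)$, which proves the claim.

As $A$ is dense in $\MM$ and $\UU$ is complete, the continuous linear map $\delta$ has a unique measure-measure continuous extension $\bar\delta\colon\MM\to\UU$, which is again linear. It is a derivation, because both sides of \eqref{leibniz} are continuous in $(a,b)$. Since norm convergence and strong convergence both imply convergence in measure, $\bar\delta|_M$ is continuous for both of these topologies. This proves existence in (i) and, for $A=M$, it proves (ii) and (iii). Finally, by (iii) a norm-measure continuous derivation on $M$ is determined by its values on the measure dense subspace $A$, which is the uniqueness in (i).
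\end{proof}

\begin{Rem}
The argument also gives a bound that is linear in the size of $h$. Suppose that $\delta$ maps the closed unit ball of $A$ into $N(K,\sigma)$; by norm-measure continuity there is such a $K$ for every $\sigma>0$. Then \eqref{key} and the estimate following it show that
\[
\delta(h)\in N(4Kt,\sigma+2\eta)\qquad\text{for all } t,\eta>0 \text{ and all } h=h^*\in A\cap N(t,\eta).
\]
\end{Rem}

\begin{Rem}
The convention that $1\in A$ is harmless. If $1\notin A$, the formula $\delta(a+\lambda 1)=\delta(a)$ defines the only extension of $\delta$ to a derivation on the $C^*$-algebra $A+\mathbb C1$. It is norm-measure continuous because $\|a\|\leqslant 2\|a+\lambda 1\|$, and the theorem applies to it.
\end{Rem}

\begin{Rem}
Whether norm-measure continuity is itself automatic was left open in \cite{AK}. In a recent preprint, Huang, Kudaybergenov, Sukochev and Yan \cite{HKSY} construct derivations on free group factors that are not norm-measure continuous, so the hypothesis in (ii) and (iii) cannot be omitted.
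\end{Rem}

\section{Continuous $L^2$-cohomology}

We close by recalling how the theorem enters $L^2$-cohomology. For a $C^*$-subalgebra $A\subset M$, let $\Der_c(A,\UU)$ be the right $M\htens M^\op$-module of norm-measure continuous derivations. It contains the inner derivations $a\mapsto(a\otimes 1-1\otimes a^\op)\xi$, where $\xi\in\UU$, and the quotient by these is Thom's continuous cohomology $H^1_c(A,\UU)$. The following consequence is also due to Alekseev and Kyed \cite[Section 4]{AK}.

\begin{Cor}
If $A\subset M$ is a weakly dense $C^*$-subalgebra, then restriction induces an isomorphism $H^1_c(M,\UU)\cong H^1_c(A,\UU)$ of right $M\htens M^\op$-modules.
\end{Cor}

\begin{proof}
By Theorem \ref{main}(i), the module map $\Der_c(M,\UU)\to\Der_c(A,\UU)$ given by restriction is bijective. It carries the inner derivations on $M$ onto the inner derivations on $A$.
\end{proof}

Combined with the theorem of Popa and Vaes that $H^1_c(M,\UU)=0$ \cite[Theorem 1]{PV}, which played no part in the proofs above, the corollary shows that every norm-measure continuous derivation on such an algebra $A$ is inner.

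\begin{thebibliography}{HKSY26}

\bibitem[AK15]{AK}
V.~Alekseev and D.~Kyed, \emph{Measure continuous derivations on von Neumann algebras and applications to $L^2$-cohomology}, J. Operator Theory \textbf{73} (2015), 91--111. Numbering refers to arXiv:1110.6155.

\bibitem[Ale13]{Al}
V.~Alekseev, \emph{On the first continuous $L^2$-cohomology of free group factors}, arXiv:1312.5647 (2013).

\bibitem[Ati76]{At}
M.~F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque \textbf{32--33} (1976), 43--72.

\bibitem[BR75]{BR}
O.~Bratteli and D.~W. Robinson, \emph{Unbounded derivations of $C^*$-algebras}, Comm. Math. Phys. \textbf{42} (1975), 253--268.

\bibitem[CS05]{CS}
A.~Connes and D.~Shlyakhtenko, \emph{$L^2$-homology for von Neumann algebras}, J. Reine Angew. Math. \textbf{586} (2005), 125--168.

\bibitem[HKSY26]{HKSY}
J.~Huang, K.~Kudaybergenov, F.~Sukochev and B.~Yan, \emph{Algebraic derivations and the first $L^2$-cohomology of free group factors}, arXiv:2611.32121 (2026).

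\bibitem[Kap51]{Ka}
I.~Kaplansky, \emph{A theorem on rings of operators}, Pacific J. Math. \textbf{1} (1951), 227--232.

\bibitem[Nel74]{Ne}
E.~Nelson, \emph{Notes on non-commutative integration}, J. Funct. Anal. \textbf{15} (1974), 103--116.

\bibitem[PV14]{PV}
S.~Popa and S.~Vaes, \emph{Vanishing of the first continuous $L^2$-cohomology for $\mathrm{II}_1$ factors}, arXiv:1401.1186 (2014).

\bibitem[Tak03]{Ta}
M.~Takesaki, \emph{Theory of operator algebras II}, Encyclopaedia of Mathematical Sciences, vol.~125, Springer, 2003.

\bibitem[Tho08]{Th}
A.~Thom, \emph{$L^2$-cohomology for von Neumann algebras}, Geom. Funct. Anal. \textbf{18} (2008), 251--270.

\end{thebibliography}

\end{document}
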